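\documentclass[10pt]{amsart}
\usepackage{amsfonts}
\usepackage{amssymb}
\usepackage{amsthm}
\usepackage{amsmath}
\usepackage{mathptmx}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{question}[thm]{Question}
\newtheorem{remark}[thm]{Remark}
\newtheorem{defn}{Definition}

\newcommand{\SB}{\mathrm{SB}}
\newcommand{\hgt}{\mathrm{ht}}
\newcommand{\conv}{{\downarrow}}

\begin{document}

\title[The Saturated Bounding Degrees]{The Saturated Bounding Degrees
  Have No Hyperarithmetical Characterization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  A set is saturated bounding if it computes a saturated model of every
  complete decidable theory all of whose types are computable. We show
  that these sets have no arithmetical, or even $\Pi^1_1$,
  characterization. More exactly, their class is $\Pi^1_1$ in a
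  parameter $Y$ if and only if Kleene's $\mathcal{O}$ is
  hyperarithmetical in $Y$. On the other hand, a low$_2$ set below
  $\emptyset'$ is saturated bounding if and only if it has PA degree.
  The last section also shows that no hyperarithmetical family of
  theories suffices to test whether a set is saturated bounding.
\end{abstract}

\maketitle

\section{Introduction}

This paper is about the oracles that suffice to build saturated models
of decidable theories. The matching questions for prime and homogeneous
models have short answers. Csima, Hirschfeldt, Knight and Soare
\cite{CHKS} showed that a set $X \leq_T \emptyset'$ computes a prime
model of every complete atomic decidable theory exactly when $X$ is not
low$_2$. Csima, Harizanov, Hirschfeldt and Soare \cite{CHHS} showed that
a set computes a homogeneous model of every complete decidable theory
exactly when it has PA degree, and that a single theory witnesses this.
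The saturated case was taken up by Harris, Hirschfeldt and Soare
\cite{HHS} and by Harris \cite{Harris}, and the problem of
characterizing the degrees in question was left open. We prove that no
characterization of the same kind exists.

First we recall the background; see \cite{CK} and \cite{LS}. Theories
are complete, are in computable languages, and have infinite models.
Models are countable. The types of a theory are its complete types in
finitely many variables, without parameters.

\begin{defn}
  A model is saturated if it realizes every type over each of its finite
  subsets. It is $X$-decidable if it has a copy with universe $\omega$
  whose elementary diagram is computable from $X$.
\end{defn}

By a theorem of Vaught, a theory has a saturated model just when it has
countably many types. The effective version is due to Morley
\cite{Morley} and Millar \cite{Millar}. We state it relativized.

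\begin{thm} \label{MM} (Morley, Millar) A decidable theory has an
  $X$-decidable saturated model if and only if its types can be
  enumerated as a uniformly $X$-computable sequence.
\end{thm}

Millar also gave a decidable theory which has only computable types but
has no decidable saturated model. This suggests the next definition.

\begin{defn}
  A TAC theory is a decidable theory whose types are all computable. A
  set $X$ is saturated bounding if every TAC theory has an $X$-decidable
  saturated model. We write $\SB$ for the class of such sets.
\end{defn}

As usual, it is easier to work with trees. For a countable compact metric
space $C$, let $C^{(\gamma)}$ be its $\gamma$th Cantor--Bendixson
derivative. The \emph{height} $\hgt(C)$ is the least $\gamma$ with
$C^{(\gamma)}=\emptyset$. The height of a tree $Q$ is that of its set of
paths $[Q]$. The height of a TAC theory is the supremum of the heights of
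its spaces of $n$-types.

\begin{defn}
  A PAC tree is a nonempty computable tree $Q \subseteq 2^{<\omega}$,
  without dead ends, whose paths are all computable. A list is a function
  $L\colon\omega^2 \to \{0,1\}$, and its columns are the sequences
  $L(n,\cdot)$. A set $X$ lists $Q$ if some $X$-computable list has every
  path of $Q$ among its columns.
\end{defn}

The following translation is standard.

\begin{prop} \label{trees}
  From an index for a TAC theory $T$ we can compute an index for a PAC
  tree $Q_T$ such that $T$ has an $X$-decidable saturated model whenever
  $X$ lists $Q_T$. If $T$ has height at most $\alpha$, then $Q_T$ has
  height at most $\alpha+1$. Moreover, $X$ is saturated bounding if and
  only if $X$ lists every PAC tree.
\end{prop}

\begin{proof}
  For $n \geq 1$, enumerate the formulas in $n$ variables, and so
  identify the $n$-types of $T$ with the paths of a PAC tree $Q_n$,
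  uniformly in $n$. Let $Q_T$ consist of the strings $0^k$ and the
  strings $0^n1\sigma$ with $\sigma \in Q_n$. This is a PAC tree with the
  stated bound on its height. Suppose $X$ lists $Q_T$. Given $n$ and a
  column of the list, delete its first $n+1$ bits, follow the rest as
  long as it stays on $Q_n$, and continue along the leftmost path if it
  leaves. This enumerates the types of $T$, so Theorem~\ref{MM} applies.

  Conversely, let $Q$ be a PAC tree. Take unary predicates $U_i$, and say
  that $x$ has pattern $\sigma$ if, for all $i<|\sigma|$, $U_i(x)$ holds
  just when $\sigma(i)=1$. Let $T$ say that infinitely many elements have
  pattern $\sigma$ if $\sigma \in Q$, and that none do otherwise. This
  theory eliminates quantifiers and is complete and decidable. An
  $n$-type is given by its equalities and $n$ paths of $Q$, so $T$ is
  TAC. In an $X$-decidable saturated model with universe $\omega$, the
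  truth values of $U_i(n)$ form a list containing every path of $Q$.
\end{proof}

Here is what was known about $\SB$.

\begin{enumerate}
\item Jockusch \cite{Jockusch} proved that $X$ computes a list containing
  all computable sets if and only if $X$ is high (that is,
  $\emptyset'' \leq_T X'$) or has PA degree. Every such set is therefore
  saturated bounding; see also Macintyre and Marker \cite{MacMar}.

\item Harris \cite{Harris} proved that no low$_n$ c.e.\ set is saturated
  bounding. An unpublished argument attributed to Montalb\'an extends
  this to all c.e.\ sets that are not high. We do not use either result.
\end{enumerate}

The classes that occur in such characterizations (high, low$_n$, PA,
diagonally noncomputable, hyperimmune, and so on) are all arithmetical.
Our main theorem, proved in Section~\ref{defsec}, rules out every answer
of this sort.

\begin{thm} \label{Main} (No Characterization) The class $\SB$ is
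  $\Sigma^1_1$ but not $\Pi^1_1$. In fact, for every set $Y$ the
  following are equivalent:
  \begin{enumerate}
  \item $\SB$ is $\Pi^1_1(Y)$;
  \item $\SB$ is $\Delta^1_1(Y)$;
  \item Kleene's $\mathcal{O}$ is hyperarithmetical in $Y$.
  \end{enumerate}
\end{thm}

This is a negative solution in the same sense as that of Downey, Kach,
Lempp, Lewis-Pye, Montalb\'an and Turetsky \cite{DKLLMT} for computable
categoricity. It rests on the next theorem, proved in
Section~\ref{ranksec}. The theorem says that raising the height of a
theory keeps producing harder problems, all the way up to
$\omega_1^{CK}$.

\begin{thm} \label{rank} (Hierarchy) For every computable ordinal
  $\alpha$ there is a set that lists every PAC tree of height at most
  $\alpha$ but is not saturated bounding.
\end{thm}

By Proposition~\ref{trees}, no bound on the height of theories yields a
sufficient test for membership in $\SB$. More generally, we have the
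following, which should be compared with the single theory of
\cite{CHHS}.

\begin{cor} \label{test}
  Let $E$ be a $\Sigma^1_1$ set of indices of TAC theories. There is a
  set $X \notin \SB$ such that every theory with an index in $E$ has an
  $X$-decidable saturated model.
\end{cor}

The situation is quite different for the sets that \cite{CHKS} shows are
not prime bounding. For these we obtain an exact answer in
Section~\ref{lowsec}, with no assumption that the set is c.e.

\begin{thm} \label{low}
  Let $X \leq_T \emptyset'$ be low$_2$. Then $X$ is saturated bounding if
  and only if $X$ has PA degree.
\end{thm}

Our method resembles the proof by Cholak and McCoy \cite{CM} that
effectively prime models are effectively atomic. They try to steer a type
away from each potential embedding, and they extract the function they
want from a requirement for which the steering never succeeds. We loosely follow
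this plan for Theorem~\ref{low}, with lists of types in place of embeddings, and we build the
theory instead of a model. In Section~\ref{lowsec}, a list that cannot be
escaped yields a function of PA degree or a dominating function. In
Section~\ref{ranksec}, a closed set that cannot be escaped has large
height. Also, an oracle computation that cannot be steered away from a
type determines that type, much as in \cite{CM} a formula that leaves no
room for steering is complete.

\section{Proof of Theorem~\ref{low}}
\label{lowsec}

\subsection{Reference and Conventions}

Sets of PA degree are saturated bounding. So fix a low$_2$ set
$X \leq_T \emptyset'$ that does not have PA degree. We build a PAC tree
$S$ that $X$ does not list.

Let $\psi(x)=\varphi_x(x)$ when this value is $0$ or $1$, and let
$\psi(x)$ be undefined otherwise. Then $X$ computes no total
$\{0,1\}$-valued extension of $\psi$. Our use of $\psi$ while waiting for
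a computation is adapted from \cite{Jockusch}. We assume that
$\varphi_{e,s}(t)\conv = y$ implies $y<s$.

We need two classical facts. By Martin \cite{Martin}, a set is high if
it computes a function dominating all computable functions. A low$_2$ set
is not high. By Jockusch \cite{Jockusch}, relativized, if $X \leq_T Y$
and $X'' \leq_T Y'$, then $Y$ computes a list whose columns are exactly
the $X$-computable sets. As in \cite{CHKS}, we apply this with
$Y=\emptyset'$. By the Limit Lemma there is then a uniformly computable
array of lists $L_{i,s}$ whose pointwise limits $L_i=\lim_s L_{i,s}$
exist and are exactly the $X$-computable lists.

The tree $S$ consists of the strings $0^k$ and, for each $m$, a
\emph{component} of strings extending $0^m1$. We call the positions in a
string \emph{levels}, numbered from $0$. At stage $s>m$, component $m$
decides which strings of length $s+1$ it contains.

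\subsection{The requirements}

For each $i$ we meet the following requirement.

\begin{itemize}
\item[$R_i$:] Some path of $S$ is not a column of $L_i$; or $X$ computes
  a function dominating all computable functions.
\end{itemize}

The components $\langle i,e\rangle$, for $e \in \omega$, aim at the first
alternative. If they all fail, their running times will give the second.

In each component a level may be \emph{fixed}, with value $0$ or $1$, or
\emph{open}, with a number attached as its \emph{question}. An open level
may later be fixed. A fixed level never changes. A sequence is
\emph{refuted by stage $s$} in the component if it disagrees with some
level fixed by the end of stage $s$. It \emph{survives} if it is never
refuted.

\subsection{Construction}

We describe component $m=\langle i,e\rangle$. Initially, levels
$0,\ldots,m$ are fixed with the values of $0^m1$. The stages are divided
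into \emph{phases}, the first of which begins at stage $m+1$.

Suppose the current stage is $s$, the current phase began at stage $t$,
and $r$ levels have been opened so far in this phase.

\begin{enumerate}
\item Fix with value $\psi(x)$ every open level whose question $x$
  satisfies $\psi_s(x)\conv$.

\item If $\varphi_{e,s}(t)\conv$, fix level $s$ and all remaining open
  levels with value $0$. The phase ends, and a new one begins at stage
  $s+1$. Go to Step (4).

\item Otherwise, for $n \leq t$ let $a(n,s)$ be the largest $\ell \leq s$
  such that $L_{i,s}(n,\cdot)$ agrees with all currently fixed levels
  below $\ell$. If $a(n,s)>r$ for some $n \leq t$, open level $s$ with
  question $r$. If not, fix level $s$ with value $0$.

\item For each $\sigma$ of length $s$ in the component, put $\sigma0$
  into the component. If level $s$ was opened and $\sigma$ agrees with
  all currently fixed levels, put in $\sigma1$ as well.
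\end{enumerate}

\subsection{Verification}

Clearly $S$ is a computable tree without dead ends. By induction on
$s \geq m$, component $m$ contains every string of length $s+1$ that
agrees with all levels fixed by the end of stage $s$. So every surviving
sequence is a path. A path through the component that is refuted by stage
$s$ has value $0$ at all levels above $s$.

\begin{lem} \label{stall}
  Suppose a phase of component $\langle i,e\rangle$ begins at stage $t$
  and never ends. Then each column $L_i(n,\cdot)$ with $n \leq t$ is
  eventually refuted, and only finitely many levels are opened.
\end{lem}

\begin{proof}
  Suppose $W=L_i(n,\cdot)$ survives, where $n \leq t$. Since
  $L_{i,s}(n,\cdot)$ converges pointwise to $W$, we have
  $\lim_s a(n,s)=\infty$. Hence every question $x$ is attached in this
  phase to some level $\ell_x$, and $x \mapsto \ell_x$ is computable. If
  $\psi(x)\conv$, then $\ell_x$ is eventually fixed with value $\psi(x)$,
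  because the phase never ends. So $x \mapsto W(\ell_x)$ is an
  $X$-computable total extension of $\psi$, a contradiction.

  Thus for each $n \leq t$, the column $L_i(n,\cdot)$ disagrees with some
  level $y_n$ that is eventually fixed. For all large $s$ we have
  $a(n,s) \leq y_n$. So the numbers $a(n,s)$ are bounded during the
  phase, and Step (3) opens only finitely many levels.
\end{proof}

\begin{lem} \label{pac}
  $S$ is a PAC tree.
\end{lem}

\begin{proof}
  The path $0^\omega$ and all refuted paths are computable. If some phase
  of component $m$ never ends, then by Lemma~\ref{stall} each path
  through that component is eventually $0$. If all its phases end, then
  every level is eventually fixed. In that case there is exactly one
  survivor $Z_m$, and it is computable.
\end{proof}

\begin{lem}
  Each requirement $R_i$ is met.
\end{lem}

\begin{proof}
  Suppose every path of $S$ is a column of $L_i$. Given $t$ and $e$ with
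  $\langle i,e\rangle<t$, consider the phase of component
  $\langle i,e\rangle$ in progress at stage $t$, and let $t_e$ be the
  stage at which it began. Let $F_0(t)$ be the least $s \geq t$ such
  that, for each such $e$, either this phase has ended by stage $s$, or
  all columns $L_i(n,\cdot)$ with $n \leq t_e$ are refuted in that
  component by stage $s$. By Lemma~\ref{stall}, $F_0$ is total, and it is
  $X$-computable. Let $F(t)=\max_{u \leq t}F_0(u)$.

  Let $\varphi_e$ be total and nondecreasing, and put
  $m=\langle i,e\rangle$. Every phase of component $m$ ends. The survivor
  $Z_m$ equals $L_i(n,\cdot)$ for some $n$, and this column is never
  refuted. So for all large $t$, the phase in progress at stage $t$ ends
  by stage $F(t)$.

  For such a $t$, let $t'$ be the stage at which the next phase begins.
  Then $t<t' \leq F(t)+1$. That phase ends at a stage $s \leq F(t')$ with
  $\varphi_{e,s}(t')\conv$. Hence
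  \[
    F(F(t)+1) \geq F(t') \geq s > \varphi_e(t') \geq \varphi_e(t).
  \]
  Every computable function is bounded by a nondecreasing one, so
  $t \mapsto F(F(t)+1)$ dominates them all.
\end{proof}

Since $X$ is not high, every $R_i$ is met through its first alternative.
So $X$ does not list $S$, and Theorem~\ref{low} follows from
Proposition~\ref{trees}. \hfill $\Box$

\begin{remark} \label{three}
  Each component of $S$ has at most one nonisolated path, so $S$ has
  height at most $3$. Thus the phenomenon in Theorem~\ref{rank} does not
  occur among the low$_2$ sets below $\emptyset'$ once $\alpha \geq 3$.
\end{remark}

\section{Proof of Theorem~\ref{rank}}
\label{ranksec}

\subsection{Reference and Conventions}

We may assume $\alpha \geq 1$. Let $\mathcal{G}$ be the countable family
of PAC trees of height at most $\alpha$, and let $\beta=\omega^\alpha$.
Then $\beta$ is computable, $\beta \geq \alpha$, and the ordinals below
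$\beta$ are closed under natural sum. We first build a PAC tree $S$ that
depends only on $\beta$. We then build by forcing a set $X$ that lists
each member of $\mathcal{G}$ and does not list $S$.

All Turing functionals $\Phi$ have two arguments and take values in
$\{0,1\}$. We write $\Phi^\tau(n,x)\conv$ if $x<|\tau|$ and the
computation halts within $|\tau|$ steps using only the string $\tau$. The
\emph{rank} of a point of a countable compact space $C$ is the largest
$\gamma$ such that the point lies in $C^{(\gamma)}$. We need some standard
facts.

\begin{lem} \label{CB}
  The class of countable compact metric spaces of height at most $\beta$
  is closed under closed subspaces, continuous images and finite
  products.
\end{lem}

\begin{proof}
  The first claim is clear. If $f\colon C \to C_1$ is a continuous
  surjection, then $C_1^{(\gamma)} \subseteq f(C^{(\gamma)})$, by
  induction on $\gamma$. At a successor step, lift a sequence of distinct
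  points converging to the given point, and take a cluster point of the
  lifts. At a limit step, use compactness of the fibers.

  Finally, each point of a countable compact space has a neighborhood in
  which all other points have smaller rank. It follows by induction that
  the rank of $(x,y)$ in a product is at most the natural sum of the
  ranks of $x$ and $y$. This sum is below $\beta$.
\end{proof}

\subsection{Construction of the tree}

\begin{lem} \label{big}
  There is a PAC tree $R$ with $[R]^{(\beta)} \neq \emptyset$.
\end{lem}

\begin{proof}
  Choose $\pi\colon \omega \to \beta+1$ taking each value infinitely
  often, such that the relation $\pi(k)<\pi(l)$ is computable. Let $R$
  consist of the strings $0^{k_1}1\cdots0^{k_r}10^l$, where $r,l \geq 0$
  and $\pi(k_1)>\cdots>\pi(k_r)$. Every path is eventually $0$, so $R$ is
  a PAC tree. For each $\xi<\pi(k_r)$, the path
  $0^{k_1}1\cdots0^{k_r}10^\omega$ is a limit of paths
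  $0^{k_1}1\cdots0^{k_r}10^k10^\omega$ with $\pi(k)=\xi$. By induction,
  its rank is at least $\pi(k_r)$. Take $r=1$ and $\pi(k_1)=\beta$.
\end{proof}

\begin{lem} \label{avoid}
  There is a PAC tree $S$ with the following property. If
  $(Y_j)_{j \in \omega}$ is a uniformly $\Pi^0_1$ sequence of countable
  subsets of $2^\omega$, each of height at most $\beta$, then some path
  of $S$ lies in no $Y_j$.
\end{lem}

\begin{proof}
  Let $Y^e_j$ be the set of sequences extending no $\tau$ with
  $\langle j,\tau\rangle \in W_e$. Every uniformly $\Pi^0_1$ sequence is
  $(Y^e_j)_j$ for some $e$. As before, $S$ consists of the strings $0^k$
  and a component above each $0^e1$. Phase $j$ of component $e$ tries to
  steer a path out of $Y^e_j$. It has a \emph{base} $\nu_j$ and begins at
  stage $|\nu_j|$, with $\nu_0=0^e1$.

  At stage $s$ of phase $j$, put into the component all strings
  $\nu_j\rho$ of length $s+1$ with $\rho \in R$. Also put in $\sigma0$
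  for each $\sigma$ of length $s$ in the component that does not extend
  $\nu_j$. If one of the new strings $\nu_j\rho$ extends some $\tau$ with
  $\langle j,\tau\rangle \in W_{e,s}$, let $\nu_{j+1}$ be the first such
  string and end the phase.

  The tree $S$ is computable and has no dead ends. A path through
  component $e$ that extends $\nu_j$ but not $\nu_{j+1}$, both being
  defined, is eventually $0$. If phase $j$ never ends, then each path
  extending $\nu_j$ is $\nu_j$ followed by a path of $R$. If all phases
  end, the only remaining path is the computable sequence
  $Z=\bigcup_j\nu_j$. So $S$ is a PAC tree.

  Suppose that phase $j$ never ends. Then $\nu_jW \in Y^e_j$ for every
  $W \in [R]$, and hence $(Y^e_j)^{(\beta)} \neq \emptyset$. So if every
  $Y^e_j$ has height at most $\beta$, then every phase ends. The choice
  of $\nu_{j+1}$ then ensures that $Z \notin Y^e_j$ for each $j$.
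\end{proof}

Fix this tree $S$.

\subsection{The conditions}

Let $D=\{d_0<d_1<\cdots\}$. For $X \in 2^\omega$, let $X_D(l)=X(d_l)$.
For a string $\tau$, define $\tau_D$ in the same way, using the
$d_l<|\tau|$.

A \emph{block} is a pair $(B,Q)$, where $B=\{b_0<b_1<\cdots\}$ is an
infinite computable set, called its \emph{domain}, and
$Q \in \mathcal{G}$. Its \emph{slots} are the sets
$\{b_{\langle k,l\rangle} : l \in \omega\}$ for $k \in \omega$. Here the
pairing function is increasing in each argument. We will write the paths
of $Q$ into these slots, in the manner of an exact pair construction.

\begin{defn}
  A condition is a tuple $p=(\sigma,\mathcal{B},c,H)$ such that:
  \begin{enumerate}
  \item $\mathcal{B}$ is a finite set of blocks with pairwise disjoint
    domains;
  \item $c$ is a finite function on slots of these blocks, and if $c$ is
    defined on a slot $D$ of $(B,Q)$, then $c(D) \in [Q]$;
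  \item $H$ is an infinite computable set disjoint from the domains of
    the blocks;
  \item $\sigma$ is a string that obeys $p$.
  \end{enumerate}
  A string $\tau$ obeys $p$ if, for each slot $D$ of each
  $(B,Q) \in \mathcal{B}$, we have $\tau_D \in Q$, and also
  $\tau_D \subset c(D)$ when $c(D)$ is defined.

  A condition $(\sigma',\mathcal{B}',c',H')$ extends $p$ if
  $\sigma' \supseteq \sigma$, $\mathcal{B}' \supseteq \mathcal{B}$,
  $c' \supseteq c$, $H' \subseteq H$, and the domain of every block in
  $\mathcal{B}' \setminus \mathcal{B}$ is contained in $H$.
\end{defn}

The strings that obey $p$ form a computable tree without dead ends. Every
condition can be extended in each of the following ways.

\begin{enumerate}
\item[(E1)] We can lengthen $\sigma$.
\item[(E2)] Given $Q \in \mathcal{G}$, we can add a block $(B,Q)$. To do
  so, split $\{x \in H : x \geq |\sigma|\}$ into two infinite computable
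  sets, one to be $B$ and the other to replace $H$.
\item[(E3)] Given $(B,Q) \in \mathcal{B}$ and $W \in [Q]$, we can set
  $c(D)=W$ for some slot $D$ of this block. Any slot outside the domain
  of $c$ with no element below $|\sigma|$ will do.
\end{enumerate}

\subsection{Verification}

The next lemma contains the main work. The difficulty is that a single
path $Z$ must defeat every column of a list, although infinitely many
blocks and slots are filled after $Z$ has been chosen. We use compactness
to allow in advance for all ways of filling the old blocks. We keep the
new blocks off the intervals on which we diagonalize.

\begin{lem} \label{key}
  For every functional $\Phi$, every condition has an extension
  $p^*=(\sigma^*,\mathcal{B}^*,c^*,H^*)$ satisfying one of the following.
  \begin{enumerate}
  \item[(a)] There are $n$ and $x$ such that no $\tau \supseteq \sigma^*$
    obeying $p^*$ has $\Phi^\tau(n,x)\conv$.
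  \item[(b)] There is $Z \in [S]$ such that, for each $n$, every
    extension of $p^*$ has a further extension whose string $\tau$
    satisfies $\Phi^\tau(n,x)\conv \neq Z(x)$ for some $x$.
  \end{enumerate}
\end{lem}

\begin{proof}
  Let $p=(\sigma,\mathcal{B},c,H)$ be given. By (E2) we may assume that
  $\mathcal{B} \neq \emptyset$. Suppose that no extension of $p$
  satisfies (a).

  Enumerate the slots of $\mathcal{B}$ effectively, without repetition,
  as $D_0,D_1,\ldots$. If $c(D_k)$ is defined, let $C_k=\{c(D_k)\}$.
  Otherwise let $C_k=[Q]$, where $D_k$ is a slot of $(B,Q)$. As
  $\mathcal{B}$ and $c$ are finite, the $C_k$ are the sets of paths of a
  uniformly computable sequence of trees without dead ends. Put
  $K_j=\prod_{k<j}C_k$. By Lemma~\ref{CB}, $\hgt(K_j) \leq \beta$. For
  $q=(q_k)_{k<j} \in K_j$, say that $\tau$ \emph{follows} $q$ if $\tau$
  obeys $p$ and $\tau_{D_k} \subset q_k$ for all $k<j$. This depends only
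  on the first $|\tau|$ bits of each $q_k$.

  \medskip\noindent\emph{Step 1: the paths that cannot be escaped.}
  Fix $j$, $n$ and a string $\rho \supseteq \sigma$ obeying $p$. Let
  $A_{j,n,\rho}$ be the set of pairs $(q,W) \in K_j \times 2^\omega$ such
  that
  \begin{itemize}
  \item $\rho$ follows $q$, and
  \item there are no $x$ and $\tau \supseteq \rho$ such that $\tau$
    follows $q$ and $\Phi^\tau(n,x)\conv \neq W(x)$.
  \end{itemize}
  Let $Y_{j,n,\rho}$ be the projection of $A_{j,n,\rho}$ to the second
  coordinate. The classes $A_{j,n,\rho}$ are uniformly $\Pi^0_1$. By
  compactness, so are the classes $Y_{j,n,\rho}$.

  We claim that if $(q,W) \in A_{j,n,\rho}$, then $q$ determines $W$.
  Consider
  \[
    p_q=(\rho,\ \mathcal{B},\ c \cup \{(D_k,q_k) : k<j\},\ H).
  \]
  This is a condition extending $p$, and a string obeys it exactly when
  the string follows $q$. Since $p_q$ does not satisfy (a), for each $x$
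  there is $\tau \supseteq \rho$ following $q$ with
  $\Phi^\tau(n,x)\conv$. Then $W(x)$ must be this value, which proves the
  claim.

  So the first projection is a continuous injection of the compact set
  $A_{j,n,\rho}$ into $K_j$. Thus $A_{j,n,\rho}$ is homeomorphic to a
  closed subset of $K_j$. By Lemma~\ref{CB}, its continuous image
  $Y_{j,n,\rho}$ is countable and has height at most $\beta$. By
  Lemma~\ref{avoid}, there is $Z \in [S]$ lying in none of the classes
  $Y_{j,n,\rho}$. Since $S$ is a PAC tree, $Z$ is computable.

  \medskip\noindent\emph{Step 2: intervals for diagonalizing.}
  Fix $j$, $n$ and $\rho$ as above. If $\rho$ follows $q \in K_j$, then
  $(q,Z) \notin A_{j,n,\rho}$. So there is $\tau \supseteq \rho$
  following $q$ with $\Phi^\tau(n,x)\conv \neq Z(x)$ for some $x$. The
  same $\tau$ serves for all points of $K_j$ near $q$. By compactness,
  there is $b \geq |\rho|$ such that, for every $q \in K_j$ that $\rho$
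  follows, such a $\tau$ exists with $|\tau| \leq b$. Whether a given $b$
  has this property can be decided by inspecting the strings of length
  $b$ on the trees for $C_0,\ldots,C_{j-1}$. So the least such number
  $b(j,n,\rho)$ is a computable function of $j$, $n$ and $\rho$.

  Define a computable increasing sequence as follows. Let $a_0=|\sigma|$.
  Let $a_{j+1}$ be the least number that exceeds $b(j,n,\rho)$ for all
  $n \leq j$ and all $\rho \supseteq \sigma$ of length $a_j$ obeying $p$.
  Put $I_j=[a_j,a_{j+1})$. The set $H$ has infinite intersection with the
  union of the $I_j$ for $j$ even, or with the union for $j$ odd. Let
  $H^*$ be such an infinite intersection. Then $H^*$ is computable and is
  disjoint from infinitely many $I_j$. Let
  $p^*=(\sigma,\mathcal{B},c,H^*)$.

  \medskip\noindent\emph{Step 3: $p^*$ satisfies {\rm (b)}.}
  Fix $n$ and an extension $p'=(\sigma',\mathcal{B}',c',H')$ of $p^*$.
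  Choose $j \geq n$ such that $I_j \cap H^*=\emptyset$,
  $a_j \geq |\sigma'|$, and every slot of $\mathcal{B}$ in the domain of
  $c'$ is among $D_0,\ldots,D_{j-1}$. Extend $\sigma'$ to a string $\rho$
  of length $a_j$ that obeys $p'$.

  For $k<j$, let $q_k=c'(D_k)$ if this is defined. Otherwise let $q_k$ be
  any member of $C_k$ extending $\rho_{D_k}$. Then $q \in K_j$ and $\rho$
  follows $q$. By Step 2 there is $\tau \supseteq \rho$ following $q$,
  with $|\tau|<a_{j+1}$, such that $\Phi^\tau(n,x)\conv \neq Z(x)$ for
  some $x$.

  We check that $\tau$ obeys $p'$. For the slots of $\mathcal{B}$, this
  holds because $\tau$ obeys $p$ and follows $q$. Any other slot $D$ of
  $\mathcal{B}'$ is contained in $H^*$ and so misses $I_j$. For such a
  slot $\tau_D=\rho_D$, and $\rho$ obeys $p'$. Hence
  $(\tau,\mathcal{B}',c',H')$ is the required extension of $p'$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{rank}]
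  Start from the condition with empty string, no blocks and $H=\omega$.
  Build a sequence of conditions, each extending the last, by dovetailing
  the following countably many tasks.
  \begin{itemize}
  \item Apply (E1) infinitely often.
  \item For each $Q \in \mathcal{G}$, add a block $(B,Q)$ by (E2).
    Afterwards, apply (E3) to this block once for each of the countably
    many paths of $Q$.
  \item For each $\Phi$, apply Lemma~\ref{key}. If (b) holds, with path
    $Z$, then afterwards take the extension given by (b) once for each
    $n$.
  \end{itemize}
  Let $X$ be the union of the strings of these conditions. Every initial
  segment of $X$ obeys every condition in the sequence.

  Let $(B,Q)$ be one of the blocks. The $X$-computable list
  $L(k,l)=X(b_{\langle k,l\rangle})$ has as its columns the sequences
  $X_D$, for $D$ a slot of the block. These include all paths of $Q$. So
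  $X$ lists every member of $\mathcal{G}$.

  For each $\Phi$, either (a) was arranged, and $\Phi^X$ is not total, or
  (b) was arranged, and the path $Z$ of $S$ is not a column of $\Phi^X$.
  So $X$ does not list $S$. By Proposition~\ref{trees}, $X$ is not
  saturated bounding.
\end{proof}

\section{Implications for Definability}
\label{defsec}

We now convert Theorem~\ref{rank} into Theorem~\ref{Main} by a
boundedness argument. The facts we use about the analytical hierarchy can
be found in \cite{Sacks}. Fix a uniformly computable sequence $(V_v)$ of
nonempty subtrees of $\omega^{<\omega}$ such that
\[
  \mathrm{WF}=\{v : V_v \text{ is well-founded}\}
\]
is $\Pi^1_1$-complete. The rank of each well-founded $V_v$ is a
computable ordinal.

Let $Q_e=\{\sigma : \varphi_e(\sigma)\conv=1\}$. Let $P$ be the set of
$e$ such that $\varphi_e$ is the characteristic function of a PAC tree.
Then $P$ is $\Pi^1_1$. Let $\Lambda(X,e)$ say that some $X$-computable
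list has every \emph{computable} path of $Q_e$ among its columns. This
relation is arithmetical. By Proposition~\ref{trees},
\begin{equation} \label{def}
  X \in \SB \iff \forall e\,\bigl(e \notin P \ \vee\ \Lambda(X,e)\bigr).
\end{equation}

For a tree $Q$, let $Q^*$ be the set of maps $g\colon 2^{\leq r} \to Q$,
for $r \in \omega$, such that $g(\eta0)$ and $g(\eta1)$ are incomparable
extensions of $g(\eta)$ whenever $|\eta|<r$. Say that a tree $V$
\emph{maps into} $Q^*$ if there is $h\colon V \to Q^*$ such that
$h(\tau)$ properly extends $h(\sigma)$ whenever $\tau$ properly extends
$\sigma$. The relation ``$V_v$ maps into $Q_e^*$'' is $\Sigma^1_1$.

\begin{lem} \label{split}
  Let $Q$ be a PAC tree. If $V$ maps into $Q^*$, then $V$ is
  well-founded. If $V$ is well-founded of rank $\gamma$ and $Q$ has
  height greater than $\gamma$, then $V$ maps into $Q^*$.
\end{lem}

\begin{proof}
  An infinite chain in $Q^*$ would give a perfect set of paths of $Q$. As
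  $[Q]$ is countable, $Q^*$ is well-founded under proper extension. This
  proves the first claim.

  Let $g \in Q^*$ have domain $2^{\leq r}$, and suppose that each
  $g(\eta)$ with $|\eta|=r$ extends to a point of $[Q]^{(\delta)}$. We
  show by induction on $\delta$ that $g$ has rank at least $\delta$ in
  $Q^*$. If $\xi<\delta$, then each of these strings extends to a point
  of $[Q]^{(\xi+1)}$, and hence to two distinct points of $[Q]^{(\xi)}$.
  So $g$ has a proper extension satisfying the hypothesis for $\xi$. Thus
  the rank of $g$ exceeds every $\xi<\delta$.

  If $Q$ has height greater than $\gamma$, it follows that the map
  sending the empty string to itself has rank at least $\gamma$. Let this
  map be the image of the root of $V$. Define $h$ on the rest of $V$ by
  recursion on length, keeping the rank of $h(\sigma)$ in $Q^*$ at least
  the rank of $\sigma$ in $V$.
\end{proof}

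\begin{proof}[Proof of Theorem~\ref{Main}]
  By \eqref{def}, $\SB$ is $\Sigma^1_1$ and is arithmetical in $P$. Since
  $P$ is many-one reducible to $\mathcal{O}$, (3) implies (2). Trivially
  (2) implies (1).

  Assume (1), so that the complement of $\SB$ is $\Sigma^1_1(Y)$. We
  claim that $v \in \mathrm{WF}$ if and only if
  \begin{equation} \label{wf}
    \exists X\,\Bigl[X \notin \SB \ \wedge\ \forall e\,
    \bigl(e \notin P \ \vee\ \Lambda(X,e) \ \vee\
    V_v \text{ maps into } Q_e^*\bigr)\Bigr].
  \end{equation}

  Suppose $X$ witnesses \eqref{wf}. By \eqref{def}, there is $e \in P$
  for which $\Lambda(X,e)$ fails. Then $V_v$ maps into $Q_e^*$, so $V_v$
  is well-founded by Lemma~\ref{split}.

  Conversely, suppose $V_v$ is well-founded of rank $\gamma$. By
  Theorem~\ref{rank}, there is $X \notin \SB$ that lists all PAC trees of
  height at most $\gamma$. If $e \in P$ and $\Lambda(X,e)$ fails, then
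  $Q_e$ has height greater than $\gamma$. So $V_v$ maps into $Q_e^*$ by
  Lemma~\ref{split}. Thus $X$ witnesses \eqref{wf}.

  The statement \eqref{wf} is $\Sigma^1_1(Y)$, since this class is closed
  under number quantifiers. Hence the $\Pi^1_1$-complete set
  $\mathrm{WF}$ is $\Delta^1_1(Y)$, which gives (3). Finally,
  $\mathcal{O}$ is not hyperarithmetical, so taking $Y=\emptyset$ shows
  that $\SB$ is not $\Pi^1_1$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{test}]
  Applying the index map $T \mapsto Q_T$ of Proposition~\ref{trees} to
  $E$ gives a $\Sigma^1_1$ set $E' \subseteq P$. Suppose no computable
  ordinal bounds the heights of the $Q_e$ for $e \in E'$. By
  Lemma~\ref{split}, $v \in \mathrm{WF}$ if and only if $V_v$ maps into
  $Q_e^*$ for some $e \in E'$. This makes $\mathrm{WF}$ a $\Sigma^1_1$
  set, which is impossible. So some computable $\alpha$ bounds these
  heights. The set given by Theorem~\ref{rank} for $\alpha$ is as
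  required.
\end{proof}

The theories built from trees in Proposition~\ref{trees} are
$\omega$-stable, eliminate quantifiers, and use only unary predicates.
Any computable model of such a theory that realizes every $1$-type
already yields a list of the paths, and the same holds relative to an
oracle. So the class $\SB$ does not change if we consider only
$\omega$-stable theories, or ask only for a model that realizes all
types, or ask only that the atomic diagram be $X$-computable.
Theorems~\ref{Main} and~\ref{low} therefore apply to each of these
variants.

Theorem~\ref{Main} concerns arbitrary oracles, while Theorem~\ref{low}
gives a simple answer on part of the $\Delta^0_2$ degrees. Our proofs do
not locate the boundary between these two kinds of behavior.

\begin{question}
  Is the set of indices of saturated bounding $\Delta^0_2$ sets
  hyperarithmetical, or is it $\Sigma^1_1$-complete? What happens for
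  arithmetical sets?
\end{question}

\begin{question}
  Does Theorem~\ref{low} hold for all low$_n$ sets below $\emptyset'$?
\end{question}

\begin{thebibliography}{99}

\bibitem{CK} C.~C. Chang and H.~J. Keisler, \emph{Model Theory}, third
  edition, North-Holland, 1990.

\bibitem{CM} P.~Cholak and C.~McCoy, \emph{Effective prime uniqueness},
  Proc. Amer. Math. Soc. 145 (2017), 5363--5379.

\bibitem{CHHS} B.~F. Csima, V.~S. Harizanov, D.~R. Hirschfeldt and R.~I.
  Soare, \emph{Bounding homogeneous models}, J. Symbolic Logic 72 (2007),
  305--323.

\bibitem{CHKS} B.~F. Csima, D.~R. Hirschfeldt, J.~F. Knight and R.~I.
  Soare, \emph{Bounding prime models}, J. Symbolic Logic 69 (2004),
  1117--1142.

\bibitem{DKLLMT} R.~G. Downey, A.~M. Kach, S.~Lempp, A.~E.~M. Lewis-Pye,
  A.~Montalb\'an and D.~D. Turetsky, \emph{The complexity of computable
  categoricity}, Adv. Math. 268 (2015), 423--466.

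\bibitem{Harris} K.~Harris, \emph{On bounding saturated models},
  preprint, University of Chicago.

\bibitem{HHS} K.~A. Harris, D.~R. Hirschfeldt and R.~I. Soare,
  \emph{Degrees of saturated models}, abstract 1001-03-205, AMS Meeting
  1001, Evanston, 2004.

\bibitem{Jockusch} C.~G. Jockusch, Jr., \emph{Degrees in which the
  recursive sets are uniformly recursive}, Canad. J. Math. 24 (1972),
  1092--1099.

\bibitem{LS} K.~Lange and R.~I. Soare, \emph{Computability of homogeneous
  models}, Notre Dame J. Formal Logic 48 (2007), 143--170.

\bibitem{MacMar} A.~Macintyre and D.~Marker, \emph{Degrees of recursively
  saturated models}, Trans. Amer. Math. Soc. 282 (1984), 539--554.

\bibitem{Martin} D.~A. Martin, \emph{Classes of recursively enumerable
  sets and degrees of unsolvability}, Z. Math. Logik Grundlagen Math. 12
  (1966), 295--310.

\bibitem{Millar} T.~S. Millar, \emph{Foundations of recursive model
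  theory}, Ann. Math. Logic 13 (1978), 45--72.

\bibitem{Morley} M.~Morley, \emph{Decidable models}, Israel J. Math. 25
  (1976), 233--240.

\bibitem{Sacks} G.~E. Sacks, \emph{Higher Recursion Theory}, Springer,
  1990.

\end{thebibliography}

\end{document}
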